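\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\newcommand{\cl}{\operatorname{cl}}

\title{Induced 2-degenerate Subgraphs on Five Sixths of a Triangle-free Planar Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\alpha_2(G)$ be the largest order of an induced 2-degenerate subgraph of a graph $G$. We prove that $\alpha_2(G)\ge \frac56 n$ for every triangle-free planar graph $G$ on $n$ vertices. This improves the bound $\frac45n$ of Dvo\v{r}\'ak and Kelly, who conjectured that the right answer is $\frac78n$. If $G$ is connected, has $m$ edges, and contains at most $\lambda$ disjoint cubes, we obtain $\alpha_2(G)\ge\frac{7n-m-1-\lambda}{6}$. We also show that deleting $n/4$ edges suffices to make $G$ 2-degenerate, and that the factor $\frac14$ is optimal.
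\end{abstract}

\section{Introduction}

A graph is \emph{$k$-degenerate} if its vertices can be deleted one at a time so that each has degree at most $k$ when it is deleted. We write $\alpha_k(G)$ for the largest order of an induced $k$-degenerate subgraph of $G$. Triangle-free planar graphs are 3-degenerate, and this paper concerns how far they can be from 2-degenerate. Disjoint copies of the cube show that the following conjecture would be best possible.

\begin{conj}[Dvo\v{r}\'ak and Kelly \cite{DK}]\label{conj}
If $G$ is a triangle-free planar graph on $n$ vertices, then $\alpha_2(G)\ge\frac78n$.
\end{conj}

Dvo\v{r}\'ak and Kelly proved the bound $\frac45n$. They expected that their argument could be pushed to $\frac56n$, but cited substantial technical difficulties and gave no proof. Our main result establishes this bound.

\begin{thm}\label{main}
If $G$ is a triangle-free planar graph on $n$ vertices, then $\alpha_2(G)\ge\frac56n$.
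\end{thm}

We do not settle Conjecture~\ref{conj}. We do settle its counterpart for edges. Deleting a vertex of degree four lowers $|E|-2|V|$ as much as deleting two edges, so the quantity that corresponds to $n/8$ vertices is $n/4$ edges.

\begin{thm}\label{edges}
Every triangle-free planar graph on $n\ge4$ vertices can be made 2-degenerate by deleting at most $(n-4)/4$ edges. The factor $\frac14$ cannot be lowered.
\end{thm}

Theorem~\ref{main} follows from a more technical statement that is suited to induction.

\begin{define}
A \emph{small prism} is a graph isomorphic to the cube $C_4\square K_2$ or to the pentagonal prism $C_5\square K_2$. For a graph $G$, let $\Phi(G)$ be the maximum of
\[
6p+|E(G')|-|V(G')|
\]
over all induced subgraphs $G'$ of $G$, possibly empty, and all $p\ge0$ such that $G-V(G')$ contains $p$ vertex-disjoint small prisms.
\end{define}

\begin{thm}\label{technical}
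If $G$ is a triangle-free planar graph on $n$ vertices, then
\[
\alpha_2(G)\ge n-\frac{\Phi(G)}{6}.
\]
\end{thm}

Euler's formula gives $|E(G')|\le 2|V(G')|$, so $\Phi(G)\le n$ and Theorem~\ref{main} follows. There are two further consequences. Suppose that $G$ is connected, has $m$ edges, and contains at most $\lambda$ disjoint cubes. The two small prisms have cycle ranks $5$ and $6$, and the cycle ranks of disjoint subgraphs of $G$ sum to at most $m-n+1$. Hence $\Phi(G)\le m-n+1+\lambda$, and
\[
\alpha_2(G)\ge\frac{7n-m-1-\lambda}{6}.
\]
The corresponding bound in \cite{DK} is $\frac{6n-m-1}{5}$. If instead $G$ has girth at least five, then $\Phi(G)\le\frac23n$, so $\alpha_2(G)\ge\frac89n$ and Conjecture~\ref{conj} holds for $G$.

We prove Theorem~\ref{technical} in Section~\ref{sec-main} and Theorem~\ref{edges} in Section~\ref{sec-edges}. Several ingredients of Section~\ref{sec-main} come from \cite{DK}: induction with a bound in terms of $m-n$, the reduction of a cube with at most five edges leaving it, the six-vertex configuration in Lemma~\ref{config}, and discharging inside an innermost separating cycle of length at most five. Gu, Kierstead, Oum, Qi, and Zhu \cite{GKOQZ} also include a packing of exceptional subgraphs in an inductive bound. Our proof rests on two further ideas. One is that a single application of Euler's formula accounts for all small prisms at once (Lemma~\ref{superset}). The other is to tolerate reductions that lose a little, provided that they leave behind a long face (Lemma~\ref{remainder}).

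We close the introduction with some related work. A general bound of Alon, Kahn, and Seymour \cite{AKS} gives $\alpha_2(G)\ge\frac35n$ for triangle-free planar graphs. Clow, Kim, and Stacho \cite{CKS} recently bounded $\alpha_k$ for graphs of given degeneracy or genus. For our problem they quote the bound $\frac45n$, and we know of no earlier improvement on it.

Other values of $k$ have been studied for general planar graphs. The Albertson--Berman conjecture that $\alpha_1(G)\ge\frac12n$ was recently disproved; see \cite{Mak,CGJ}. In the triangle-free case, Le \cite{Le} proved that $\alpha_1(G)\ge\frac59n$. Every planar graph satisfies $\alpha_3(G)\ge\frac34n$ by \cite{GKOQZ}, and $\alpha_4(G)\ge\frac89n$ by a theorem of Luko\v{t}ka, Maz\'ak, and Zhu \cite{LMZ}.

\section{Proof of Theorem \ref{technical}}\label{sec-main}

Throughout this section, $G$ is a counterexample to Theorem~\ref{technical} with the fewest vertices, drawn in the plane. It has $n$ vertices and $m$ edges.

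\subsection{Preliminaries}

Let $J$ be a triangle-free plane graph and let $Z\subseteq V(J)$. Let $i(Z)$ be the number of edges with at least one end in $Z$, and $e(Z)$ the number with exactly one end in $Z$. Put
\[
x(Z)=\sum_{v\in Z}(\deg(v)-3),\qquad \mu(Z)=2|Z|-|E(J[Z])|.
\]
We measure the benefit of deleting $Z$ in two ways, by $g(Z)=i(Z)-|Z|$ and by $h(Z)=5i(Z)-6|Z|$. Counting degrees gives
\begin{equation}\label{ids}
g=x+\mu,\qquad h=4x+3\mu+e,\qquad |Z|=x+2\mu-e.
\end{equation}
A subscript specifies the graph when necessary. For disjoint sets $Y$ and $Z$ we have $g_J(Y\cup Z)=g_J(Y)+g_{J-Y}(Z)$, and likewise for $h$.

If $J$ is connected, has at least two vertices, and has a face of length $\ell$, then Euler's formula gives
\begin{equation}\label{euler}
|E(J)|\le 2|V(J)|-2-\ell/2.
\end{equation}
It also gives $\mu(Z)\ge4$ whenever $|Z|\ge3$. If $|Z|\ge4$ and $\mu(Z)=4$, then $J[Z]$ is a \emph{quadrangulation}: it is 2-connected and all its faces have length four. A quadrangulation is bipartite. Comparing the degree sums of its two sides shows the following.
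\begin{itemize}
\item[(Q)] If all vertices of a quadrangulation other than $v$ have degree three, then the degree of $v$ is divisible by three.
\end{itemize}

The \emph{cost} $c(Z)$ is the least size of a set $D\subseteq Z$ such that the vertices of $Z\setminus D$ can be deleted from $J-D$ one at a time, each having degree at most two when deleted. Thus $c(V(J))=|V(J)|-\alpha_2(J)$, and $c_J(Y\cup Z)\le c_J(Y)+c_{J-Y}(Z)$ for disjoint $Y$ and $Z$.

Now suppose that $J$ has minimum degree at least three. A vertex of degree three is a \emph{3-vertex}, and all other vertices are \emph{big}. A \emph{cluster} is the vertex set of a component of the subgraph induced by the 3-vertices. A set $Z$ is \emph{connected} if $J[Z]$ is, and \emph{closed} if $J-Z$ has no vertex of degree at most two. The \emph{closure} $\cl(D)$ consists of $D$ and all vertices that disappear when we repeatedly delete vertices of degree at most two from $J-D$. It is closed and has cost at most $|D|$, and each of its components meets $D$. For a vertex $v$, the set $\cl(v)$ contains every cluster adjacent to $v$, and it contains $\cl(w)$ for every $w\in\cl(v)$.

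\begin{lemma}\label{basic}
The graph $G$ is connected, has minimum degree at least three, and is not cubic. No small prism in $G$ has cost at most one.
\end{lemma}
\begin{proof}
Both $\alpha_2$ and $\Phi$ are additive over components, so $G$ is connected. If $\deg(v)\le2$, then $\alpha_2(G)=\alpha_2(G-v)+1$ and $\Phi(G)\ge\Phi(G-v)$, contrary to minimality. A small prism $X$ satisfies $\Phi(G)\ge\Phi(G-V(X))+6$, so its cost exceeds one.

If $G$ is cubic, then $\alpha_2(G)=n-1$, and so $n/2=m-n\le\Phi(G)<6$. The only triangle-free cubic planar graphs on at most ten vertices are the small prisms. (Such a graph is 3-connected, and its dual is a triangulation with minimum degree four and at most seven vertices, hence a bipyramid.) But then $\Phi(G)\ge6$, a contradiction.
\end{proof}

A small prism in $G$ is an induced subgraph, since its faces have length at most five. We identify it with its vertex set.

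\begin{lemma}\label{prism}
Every small prism $X$ in $G$ satisfies $x(X)\ge6$.
\end{lemma}
\begin{proof}
Suppose that $x(X)\le5$. For $v\in X$, delete $v$ and then repeatedly delete vertices of $X$ of degree at most two. Let $U_v$ be the set of deleted vertices and let $W_v=X\setminus U_v$. The set $U_v$ is connected, and $W_v\neq\emptyset$ by Lemma~\ref{basic}. Each $w\in W_v$ has at most $x(w)$ neighbors in $U_v$. So the cut between $U_v$ and $W_v$ has at most $x(W_v)\le5-x(v)$ edges.

Every edge cut of $X$ has at least three edges, with equality only if one side is a single vertex. Hence $x(v)\le2$ for all $v\in X$. It follows that $W_v$ is never a single vertex, so the cut has at least four edges whenever $|U_v|\ge2$.

Suppose that $x(v)=2$. Then $U_v=\{v\}$, the three neighbors of $v$ in $X$ have degree four, and the remaining vertices of $X$ are 3-vertices. A neighbor $v'\in X$ of $v$ has $|U_{v'}|\ge2$. For its cut to have four edges, $W_{v'}$ must contain $v$ and both other neighbors of $v$, while $v$ must have two neighbors in $U_{v'}$. This is impossible.

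Thus $X$ consists of between one and five vertices of degree four and at least three 3-vertices. Either two of these 3-vertices are adjacent, or two have a common big neighbor. In both cases some big $v\in X$ has $|U_v|\ge3$. Its cut has exactly four edges. Therefore $U_v\setminus\{v\}$ consists of 3-vertices, $W_v$ is connected, and every vertex of $W_v$ has degree three in $G-U_v$.

Let $v$ have $d$ neighbors in $U_v$. Exactly $2d+1$ edges of $X$ leave $U_v\setminus\{v\}$, so $d\ge2$. Since $2d+1<3d$, the set $U_v\setminus\{v\}$ has fewer than $d$ components, and one component $S$ contains two neighbors of $v$. As $X$ is 2-connected, $S$ has a neighbor $w\in W_v$. After deleting $w$ we can delete $S$, then $v$, then the rest of $U_v$, and finally the rest of $W_v$. So $W_w=\emptyset$, a contradiction.
\end{proof}

The next lemma is our only further use of the minimality of $G$.

\begin{lemma}\label{superset}
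For every nonempty $Y\subseteq V(G)$ there are a set $Z\supseteq Y$ and an integer $p\ge0$ such that $Z\setminus Y$ contains $p$ disjoint small prisms and $g(Z)<6c(Y)+6p$. Consequently,
\[
x(Y)+\mu(Z)<6c(Y).
\]
\end{lemma}
\begin{proof}
Let $G'$ and $p$ attain $\Phi(G-Y)$, and let $Z=V(G)\setminus V(G')$. Then
\[
m-n\le\Phi(G)<6c(V(G))\le 6c(Y)+\Phi(G-Y)=6c(Y)+6p+m-n-g(Z).
\]
By \eqref{ids} and Lemma~\ref{prism}, $g(Z)=x(Z)+\mu(Z)\ge x(Y)+6p+\mu(Z)$.
\end{proof}

\subsection{Vertices of degree three}

\begin{define}
In a graph of minimum degree at least three, a 3-vertex $u$ is \emph{tame} if its cluster has a big neighbor, and every big vertex $v$ with $u\in\cl(v)$ satisfies either $|\cl(v)|\le2$, or $|\cl(v)|=3$ and $x(\cl(v))=1$.
\end{define}

Suppose that a 4-cycle contains exactly two 3-vertices, and let $v$ be a vertex of largest degree on it. Then $\cl(v)$ contains both 3-vertices. Moreover $x(\cl(v))\ge2$, because if $\deg(v)=4$ then $\cl(v)$ contains the whole cycle. So a tame vertex $u$ has the following properties.
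\begin{itemize}
\item[(T1)] If a big vertex $v$ is adjacent to the cluster of $u$, then the clusters adjacent to $v$ have at most two vertices in total, and only one if $\deg(v)\ge5$. In particular, the cluster of $u$ has at most two vertices.
\item[(T2)] No 4-cycle contains $u$ and another 3-vertex.
\end{itemize}

\begin{lemma}\label{tameG}
Every 3-vertex of $G$ is tame.
\end{lemma}
\begin{proof}
Every cluster has a big neighbor by Lemma~\ref{basic}. By Lemma~\ref{superset}, every set $Y$ of cost one with $|Y|\ge3$ has $x(Y)\le1$. In particular, no 4-cycle contains exactly two 3-vertices.

It remains to exclude a set $Y=\cl(v)$ with $v$ big, $|Y|\ge4$, and $x(Y)=1$. Here $\deg(v)=4$, and $Y\setminus\{v\}$ is the union of the clusters adjacent to $v$. Lemma~\ref{superset} gives $Z\supseteq Y$ such that $G[Z]$ is a quadrangulation. If all clusters adjacent to $v$ were single vertices, then two of them would lie on a common face of $G[Z]$, and this face would have exactly two 3-vertices. So some cluster $T$ adjacent to $v$ contains an edge.

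Each face of $G[Z]$ incident with an edge of $T$ has at least three vertices in $T$. Since $Z\neq T$ and the dual of $G[Z]$ is connected, some face has three vertices in $T$ and a big vertex $y$. As $x(\cl(y))\le1$, we have $\deg(y)=4$. So $y\in\cl(v')$ for every big neighbor $v'$ of $T$, which forces $v'=y$. Thus $v$ is the only neighbor of $T$. Since $G[Z]$ is 2-connected, $Z=T\cup\{v\}$. By (Q), the quadrangulation $G[Z]$ is cubic, so it has eight vertices and is a cube. But $x(Z)=1$, contrary to Lemma~\ref{prism}.
\end{proof}

We can now remove the prisms from the conclusion of Lemma~\ref{superset}.

\begin{lemma}\label{closed}
Every nonempty connected closed set $Y$ in $G$ satisfies $g(Y)\le6c(Y)-1$.
\end{lemma}
\begin{proof}
Take $Z$ and $p$ prisms as in Lemma~\ref{superset}. It suffices to prove that $g_{G-Y}(Z\setminus Y)\ge6p$. Give each $v\in Z\setminus Y$ the weight $\deg_{G-Y}(v)-2\ge1$, and give weight $1$ to each edge of $G-Y$ that leaves $Z\setminus Y$. The total weight is $2g_{G-Y}(Z\setminus Y)$, so we must find weight $12$ for each of the $p$ prisms.

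A prism with no neighbor in $Y$ has weight at least $14$ by Lemma~\ref{prism}. Let $X$ be a prism with a neighbor in $Y$, and let $F$ be the face of $X$ containing $Y$. The vertices of $X$ not incident with $F$ contain either a 4-cycle, or a 5-cycle each of whose edges lies in a 4-cycle. By (T2), at least three of these vertices are big. They have no neighbors in $Y$, so $X$ has weight at least $11$.

One of these big vertices has an edge to a vertex $z$ inside a face $F_X\ne F$ of $X$. If $z\notin Z$, then $X$ takes the weight of this edge. If $z$ is in $Z$ but in none of the $p$ prisms, then $X$ takes one unit from $z$. Otherwise the prism containing $z$ lies in $F_X$ and has no neighbor in $Y$, so it can spare one unit for $X$.

If $X$ and $X'$ both have neighbors in $Y$, then each lies in the face of the other that contains $Y$. Hence $F_X$ and $F_{X'}$ are disjoint, and no weight is taken twice.
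\end{proof}

\subsection{Deleting a maximal set}

Call a closed set $R$ in $G$ \emph{affordable} if every component $Q$ of $R$ satisfies $h(Q)\ge24c(Q)$. The empty set is affordable. Fix a maximal affordable set $R$, and let $H=G-R$.

\begin{lemma}\label{remainder}
The graph $H$ is nonempty and has minimum degree at least three. Moreover:
\begin{itemize}
\item[(a)] every nonempty connected closed set $Y$ in $H$ has $h_H(Y)<24c_H(Y)$;
\item[(b)] a face of $H$ whose boundary is a cycle of length at most $11$ contains no vertex of $G$.
\end{itemize}
\end{lemma}
\begin{proof}
Each component $Q$ of $R$ is closed. By Lemma~\ref{closed},
\begin{equation}\label{long}
i(Q)-2|Q|=h(Q)-4g(Q)\ge4.
\end{equation}
Since $m<2n$, we have $R\ne V(G)$. The degree condition holds because $R$ is closed.

Suppose that $Y$ violates (a), and let $Q_1,\dots,Q_k$ be the components of $R$ adjacent to $Y$. The set $Q=Y\cup Q_1\cup\dots\cup Q_k$ satisfies
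\[
h_G(Q)=h_H(Y)+\sum_j h_G(Q_j)\ge24\Big(c_H(Y)+\sum_jc_G(Q_j)\Big)\ge24c_G(Q).
\]
So $R\cup Y$ is affordable, a contradiction.

For (b), suppose that a face bounded by a cycle of length $\ell$ contains vertices of $G$, and let $S$ be the set of them. Then $S$ is a union of components of $R$. Apply \eqref{euler} to the cycle together with $S$ and the edges incident with $S$. This gives $i(S)-2|S|\le\ell/2-2$, and so $\ell\ge12$ by \eqref{long}.
\end{proof}

From now on, degrees, closures, and the functions in \eqref{ids} refer to $H$ unless stated otherwise. By Lemma~\ref{remainder}(a), $h(\cl(v))\le23$ for every $v\in V(H)$.

\begin{lemma}\label{small}
Let $A$ be a 2-connected subgraph of $H$ whose bounded faces are faces of $H$, and suppose that at most one vertex has degree two in $A$. Then $h(Y)\ge24$ for every $Y\supseteq V(A)$.
\end{lemma}
\begin{proof}
Suppose that $h(Y)\le23$. Since $\mu(Y)\ge4$, \eqref{ids} gives $x(Y)\le2$ and $|Y|\le14$. Summing over the faces of $A$,
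\[
\sum_f(|f|-4)=4|V(A)|-2|E(A)|-8\le|V(A)|-7\le7,
\]
so every face of $A$ has length at most $11$. Let $O$ be the outer cycle of $A$ and let $I=V(A)\setminus V(O)$. By Lemma~\ref{remainder}(b), each vertex of $I$ has the same degree in $A$, in $H$, and in $G$. A cycle in $A[I]$ would therefore be a cycle of $G$ with at most two big vertices. By Lemma~\ref{tameG}, this contradicts (T2) if its length is four, and (T1) otherwise. So $A[I]$ is a forest.

Choose $r\in V(O)$ so that all other vertices have degree at least three in $A$. A \emph{shortcut} is a chord of $O$, or a path of length two with its ends on $O$ and its middle vertex in $I$. There is a shortcut: if $I=\emptyset$ then $O$ has a chord, and otherwise some vertex of $I$ has at most one neighbor in $I$. Choose a shortcut $P$ and a subpath $P'$ of $O$ with the same ends so that $r$ is not an internal vertex of $P'$ and, subject to this, the open disk bounded by $P\cup P'$ is minimal.

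If this disk contains vertices, then together with the middle vertex of $P$, if any, they induce a forest. So one of them has two neighbors on $P'$, which gives a smaller disk. An edge inside the disk then gives a smaller disk as well. Hence the internal vertices of $P'$ have degree two in $A$. There is such a vertex because $A$ is triangle-free, and this contradicts the choice of $r$.
\end{proof}

We next choose a part of $H$ in which to work. An \emph{end-block} is a block containing at most one cut-vertex. The end-blocks of $H$ are 2-connected. Let $B_0$ be one whose outer cycle bounds a minimal disk. Every bounded face of $B_0$ is a face of $H$, since otherwise its closure would contain another end-block. Let $r$ be the cut-vertex of $H$ in $B_0$, which lies on the outer cycle of $B_0$. If there is none, let $r$ be any vertex of that cycle.

If $B_0$ has a cycle of length at most five with a vertex in its interior, let $C$ be such a cycle with minimal interior, and let $B$ consist of $C$ and everything inside it. Otherwise let $B=B_0$, and let $C$ be the single vertex $r$. Put $K=V(B)\setminus V(C)$. In both cases $B$ is a 2-connected induced subgraph of $H$ that contains all neighbors of $K$, and the following hold.
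\begin{itemize}
\item[(B1)] Every cycle of $B$ of length at most five, other than $C$, is the boundary of a bounded face of $H$.
\item[(B2)] No vertex of $K$ has two neighbors in $C$.
\end{itemize}
Indeed, a vertex violating (B2) would split the interior of $C$ into two faces by (B1), and so would have degree two. Note that (B1) applies to every 4-cycle of $H$ that meets $K$, by (B2), and to every 5-cycle of $H$ with three consecutive vertices in $K$.

\begin{claim}\label{quad}
No set $Z\subseteq V(H)$ that meets $K$ has $|Z|\ge5$, $\mu(Z)=4$, and $h(Z)\le23$.
\end{claim}
\begin{proof}
Otherwise $H[Z]$ is a quadrangulation. By (B1) and since $|Z|\ge5$, each face of $H[Z]$ incident with a vertex of $K$ is a bounded face of $H$. Let $\mathcal F$ be the set of faces of $B$ incident with $Z\cap K$. It follows that each member of $\mathcal F$ is a bounded face of length four with all its vertices in $Z$.

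Every edge of $B$ outside $C$ has an end in $K$. So if the face on one side of such an edge is in $\mathcal F$, then so is the face on the other side. As the outer face is not in $\mathcal F$, we conclude that $C$ is a cycle and that $\mathcal F$ consists of all bounded faces of $B$. Thus $V(B)\subseteq Z$, and by (B2) no vertex has degree two in $B$. This contradicts Lemma~\ref{small}.
\end{proof}

\begin{lemma}\label{tameH}
Every 3-vertex $u\in K$ is tame in $H$.
\end{lemma}
\begin{proof}
Let $T$ be the cluster of $u$. Suppose that $T$ has at most one big neighbor. Let $v$ be this neighbor, or let $v=u$ if there is none. Since $B_0$ is 2-connected, $V(B_0)\subseteq T\cup\{v\}\subseteq\cl(v)$, contrary to Lemma~\ref{small}. So $T$ has at least two big neighbors.

Let $v$ be big, and suppose that $Y=\cl(v)$ contains $u$ and has at least three vertices. If $x(Y)\ge2$, then $h(Y)\le23$ forces $x(Y)=2$ and leaves two possibilities. If $\mu(Y)=5$ and $e(Y)=0$, then $Y\supseteq V(B_0)$, contrary to Lemma~\ref{small}. If $\mu(Y)=4$ and $e(Y)\le3$, then $|Y|\ge7$, contrary to Claim~\ref{quad}. So $x(Y)=1$ for every such $v$.

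Suppose now that $|Y|\ge4$. The vertex $v$ has degree four, and $Y\setminus\{v\}$ is the union of the clusters adjacent to $v$, one of which is $T$. For such a cluster $S$, let $a_S$ be the number of edges between $S$ and $v$, and put $b_S=h(S)-5a_S$. Then
\[
h(Y)=14+\sum_S b_S.
\]
If $a_S\ge2$, then $S$ has no big neighbor $v'\neq v$, since $\cl(v')$ would contain $Y$ and satisfy $x(\cl(v'))\ge2$. In that case $S\ne T$ and $e(S)=a_S$. Hence $a_T=1$, and $a_S\le3$ for every $S$. We bound $b_S$ using $h(S)=3\mu(S)+e(S)$.
\begin{itemize}
\item Let $a_S=1$. Then $b_S=4$ if $|S|=1$, and $b_S\ge8$ if $|S|\ge2$.
\item Let $|T|\ge3$. If $\mu(T)=4$, then $e(T)=8-|T|$, and Claim~\ref{quad} gives $e(T)\ge4$. Otherwise $\mu(T)\ge5$. In both cases $b_T\ge11$.
\item Let $a_S=2$. Then $\mu(S)=\mu(S\cup\{v\})\ge5$ by (Q), so $b_S\ge7$.
\item Let $a_S=3$. Then $\mu(S)=\mu(S\cup\{v\})+1\ge5$, so $b_S\ge3$. Here the edge from $v$ to $T$ is a bridge, so $T\ne\{u\}$ and $b_T\ge8$.
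\end{itemize}
The clusters have at least three vertices in total, so in every case $\sum_Sb_S\ge11$. Thus $h(Y)\ge25$, a contradiction.
\end{proof}

\begin{lemma}\label{config}
Let $u\in K$ be a 3-vertex such that no face of $B$ incident with $u$ meets $C$. Suppose that its neighbors $v_1,v_2,v_3$ have degree four, and that $uv_1y_1v_2$ and $uv_2y_2v_3$ bound faces. Let $Y=\{u,v_1,v_2,v_3,y_1,y_2\}$. Then $y_1$ and $y_2$ have degree four, and no vertex of $K$ has degree two in $H-Y$.
\end{lemma}
\begin{proof}
If the third face at $u$ has length four, write it as $uv_3y_3v_1$. All the named vertices lie in $K$, and each $y_j$ is big by (T2). By (B1), the only cycles of length at most five through $u$ are face boundaries, and no cycle of length at most five contains one of the paths $y_1v_2y_2$, $y_1v_1y_3$, and $y_2v_3y_3$. Since $H$ is triangle-free, this has three consequences:
\begin{itemize}
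\item $H[Y]$ has exactly seven edges;
\item no vertex outside $Y$ has two or more neighbors in $Y$, except for $y_3$, which has exactly two;
\item no neighbor of $y_3$ outside $Y$ has a neighbor in $Y$.
\end{itemize}
So $H-Y$ has minimum degree at least two. Call its vertices of degree two \emph{thin}. Each thin vertex is either $y_3$ or a 3-vertex with a neighbor in $Y$.

No two thin vertices are adjacent. Indeed, both would be 3-vertices by the third consequence. Neither could be adjacent to any $v_j$, by (T1) for $u$. So they would form a 5-cycle with $y_1v_2y_2$.

The set $\cl(\{y_1,y_2\})$ contains $Y$, as we can delete $v_2,u,v_1,v_3$ in this order. Hence it is connected. Write it as the disjoint union $Y\cup U$, and note that $U$ contains every thin vertex. Lemma~\ref{remainder}(a) gives
\[
47\ge h(Y)+h_{H-Y}(U)=4+5\deg(y_1)+5\deg(y_2)+h_{H-Y}(U).
\]
Put five units on each edge of $H-Y$ that has an end in $U$. Let each thin vertex take three units from each of its edges, and let every other vertex of $U$ take two units from each of its edges. Each vertex of $U$ takes at least six units, so $h_{H-Y}(U)$ is at least the number of units that remain. No edge is overdrawn. An edge with no thin end retains at least one unit, and an edge leaving $U$ retains at least two. It follows that $\deg(y_1)=\deg(y_2)=4$, and that at most three units remain.

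Suppose that $z\in K$ is thin. Then $U\ne\emptyset$, and at most one edge of $H-Y$ leaves $U$. So $H[U]$ has an end-block $A$ in which at most one vertex is incident with edges of $H-Y$ outside $A$. This block is 2-connected. Let $F$ be the face of $A$ that contains $Y$.

A 2-connected triangle-free outerplanar graph has two disjoint edges whose ends all have degree two. As thin vertices are nonadjacent, $A$ is not outerplanar, and some $q\in V(A)$ is not incident with $F$. Each thin vertex lies in $F$ or has both its edges on the boundary of $F$. So neither $q$ nor any neighbor of $q$ is thin. Hence $q$ is a 3-vertex, each edge at $q$ retains exactly one unit, and no other edge retains any.

In particular, no edge leaves $U$. The same argument now applies to every end-block of $H[U]$ and yields the same vertex $q$, so $H[U]=A$. Every edge of $A-q$ has a thin end. Therefore $A-q$ is the cycle bounding $F$, and its vertices other than the three neighbors of $q$ are thin. So this cycle has length six, and $z$ lies on a 4-cycle with $q$.

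By (T2), $z$ is not a 3-vertex, so $z=y_3$. Its two neighbors in $A$ have no neighbors in $Y$, and hence they are 3-vertices in the cluster of $q$. One of them is in $K$ by (B2). This contradicts (T1).
\end{proof}

\subsection{Discharging}

\begin{proof}[Proof of Theorem \ref{technical}]
We consider all faces of $B$ if $C$ is a vertex, and only the bounded faces if $C$ is a cycle. If a face $f$ meets $C$, let $\sigma(f)\ge1$ be the number of maximal subpaths of its boundary contained in $K$. Otherwise let $\sigma(f)=0$. The sum of $\sigma(f)$ over all faces is the number of edges between $C$ and $K$.

Give each $v\in K$ the charge $\deg(v)-4$, and each face $f$ the charge $|f|-4+\sigma(f)$. By Euler's formula, the total charge is $-4$ if $C$ is a vertex, and $|V(C)|-4\le1$ if $C$ is a cycle. We move charge by three rules.
\begin{enumerate}
\item Each vertex of $K$ of degree at least five sends $1$ to each adjacent 3-vertex in $K$.
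\item Each face that does not meet $C$ divides its charge equally among its 3-vertices, if it has any.
\item Each face $f$ that meets $C$ sends to each of its 3-vertices $u\in K$ the amount $\frac12$ for every edge of $f$ that joins $u$ to another vertex of $K$.
\end{enumerate}
Let $\rho(f)$ be the number of edges of $C$ on $f$. We show that every vertex ends with nonnegative charge, and that every face $f$ ends with at least $\rho(f)/2$. The total is then nonnegative if $C$ is a vertex and at least $2$ if $C$ is a cycle, a contradiction.

By (T1), two consecutive 3-vertices on a path or cycle in $K$ cannot be followed by a 3-vertex in either of the next two positions. Hence at most half the vertices of a cycle in $K$ are 3-vertices. For the same reason, under the third rule a face sends at most $k/2$ to a maximal subpath with $k$ vertices.

Consider a face $f$ that meets $C$. If $|f|=4$, then by (B2) we have $\sigma(f)=1$ and $\rho(f)\le1$. By (T2), $f$ has at most one 3-vertex in $K$, so it sends at most $1-\rho(f)/2$, as required. If $|f|\ge5$, then $f$ has $|f|-\rho(f)-\sigma(f)$ vertices in $K$, and it keeps at least
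\[
|f|-4+\sigma(f)-\frac{|f|-\rho(f)-\sigma(f)}{2}
=\frac{|f|+3\sigma(f)-8}{2}+\frac{\rho(f)}{2}\ge\frac{\rho(f)}{2}.
\]
The other faces end with nonnegative charge, and so do the big vertices by (T1).

Finally, suppose that a 3-vertex $u\in K$ receives less than $1$. If $u$ had a neighbor in $C$, then by (B2) it would receive $\frac12$ from each face at the edge to that neighbor. So it has no such neighbor, and by the third rule no face at $u$ meets $C$. By the first rule, the neighbors of $u$ have degree at most four.

A face of length $\ell\ge5$ at $u$ sends it at least $(\ell-4)/\lfloor\ell/2\rfloor$. This is at least $\frac12$, and at least $1$ if $\ell\ge7$. So two faces at $u$ have length four, and by (T2) all neighbors of $u$ have degree four. Thus Lemma~\ref{config} applies, and we use its notation.

Let $f$ be the third face at $u$. If $|f|=4$, then applying the lemma to another pair of faces at $u$ gives $\deg(y_3)=4$. Otherwise $f$ has length five and two 3-vertices, or length six and three 3-vertices, so some 3-vertex of $f$ other than $u$ is adjacent to $v_1$ or $v_3$. In each case a vertex of $K$ has degree two in $H-Y$, contrary to Lemma~\ref{config}.
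\end{proof}

\section{Proof of Theorem \ref{edges}}\label{sec-edges}

Let $G$ now be a triangle-free plane graph with $n$ vertices and $m$ edges. Deleting vertices of degree at most two, we may assume that $G$ has minimum degree at least three. We may also add edges to make $G$ 2-connected. Indeed, components can be joined by single edges. If $a'arb$ is part of a facial walk, and $a$ and $b$ lie in different components of $G-r$, then adding $a'b$ creates no triangle.

We grow a connected set $S$ in rounds, starting from the two ends of an edge. Between rounds, no vertex outside $S$ has two neighbors in $S$. In each round, choose a face $f$ incident with an edge of $G[S]$ and with a vertex outside $S$. Let $y_1\dots y_k$ be a maximal subpath of its boundary outside $S$, so that $k\ge2$. Add $y_1$ to $S$. Then, as long as some vertex outside $S$ has at least two neighbors in $S$, add it and discard all but two of its edges to $S$. Once $S=V(G)$, the edges that were not discarded form a 2-degenerate graph.

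Let $Y$ be the set added in one round. If $|Y|=1$, then $k\ge3$. So between $3$ and $|f|-2$ vertices of $f$ were outside $S$, and this number has decreased. The number $s$ of such rounds therefore satisfies
\[
s\le\sum_f(|f|-4)=4n-2m-8.
\]
Suppose that $|Y|\ge2$, and let $b$ vertices of $Y$ have a neighbor in the old set $S$. The graph $G[Y]$ is connected, and these $b$ vertices lie on one of its faces. By \eqref{euler}, the number of edges discarded in the round is
\[
|E(G[Y])|+b-(2|Y|-1)\le b/2-1\le|Y|/2-1.
\]
If there are $t$ rounds and $d$ discarded edges in all, summing gives $n-2\ge2t-s+2d$. Counting the remaining edges gives $m-d=2n-3-t$, and so $s\le2t-2d-2$. Hence $n-2\ge4d+2$, which is the required bound.

For the lower bound, take $C_4\square P_k$, which has $4k$ vertices and $8k-4$ edges. Order the vertices of a spanning 2-degenerate subgraph so that each has at most two earlier neighbors. Consider the first vertex in each of the $k$ layers isomorphic to $C_4$. These vertices have at most $k-1$ earlier neighbors in total, one for each pair of consecutive layers. So the subgraph has at most $7k-1$ edges, and at least $k-3$ edges must be deleted. \qed

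\begin{thebibliography}{9}

\bibitem{AKS}
N.~Alon, J.~Kahn, and P.~D.~Seymour.
Large induced degenerate subgraphs.
\emph{Graphs Combin.} 3 (1987), 203--211.

\bibitem{CGJ}
W.~Cames van Batenburg, J.~Goedgebeur, and J.~Jooken.
Counterexamples to the Albertson--Berman conjecture: minimum order, connectivity and an improved ratio bound.
arXiv:2608.23260, 2026.

\bibitem{CKS}
A.~Clow, S.~Kim, and L.~Stacho.
A note on large degenerate induced subgraphs in sparse graphs.
\emph{Electron. J. Combin.} 33(2) (2026), P2.41.

\bibitem{DK}
Z.~Dvo\v{r}\'ak and T.~Kelly.
Induced 2-degenerate subgraphs of triangle-free planar graphs.
\emph{Electron. J. Combin.} 25(1) (2018), P1.62.

\bibitem{GKOQZ}
Y.~Gu, H.~A.~Kierstead, S.~Oum, H.~Qi, and X.~Zhu.
3-degenerate induced subgraph of a planar graph.
\emph{J. Graph Theory} 99 (2022), 251--277.

\bibitem{Le}
H.~Le.
A better bound on the largest induced forests in triangle-free planar graphs.
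\emph{Graphs Combin.} 34 (2018), 1217--1246.

\bibitem{LMZ}
R.~Luko\v{t}ka, J.~Maz\'ak, and X.~Zhu.
Maximum 4-degenerate subgraph of a planar graph.
\emph{Electron. J. Combin.} 22(1) (2015), P1.11.

\bibitem{Mak}
M.~Makarov.
A counterexample to the Albertson--Berman conjecture about induced forests in planar graphs.
arXiv:2608.13964, 2026.

\end{thebibliography}

\end{document}
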